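\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ASM}{ASM}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dlog}{d\log}

\title{Correlation Ratios for XXZ Chains of Odd Length at $\Delta=-1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate every entry of the reduced density matrix of $m$ consecutive spins in the ground state of the periodic XXZ chain of odd length $L$ at $\Delta=-1/2$. It follows that, for every $m$, the entries are rational functions of $L$ with the explicit denominator that Nienhuis, Campostrini and Calabrese found experimentally in 2009.
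\end{abstract}

\section{Introduction}

A \emph{configuration} on a ring of $L$ sites places an up spin or a down spin at each site. We number the sites by $[L]=\{1,\dots,L\}$ and record a configuration by the set of its down spins. The \emph{XXZ chain} with anisotropy $\Delta=-1/2$ is the operator
$$H=-\frac12\sum_{j=1}^L\Bigl(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}-\frac12\sigma^z_j\sigma^z_{j+1}\Bigr)$$
on the space that has the configurations as an orthonormal basis. Here $\sigma^x,\sigma^y,\sigma^z$ are the Pauli matrices and indices are read modulo $L$. (Some authors use the opposite sign convention and call this point $\Delta=1/2$.) Our chains have odd length $L=2n+1\ge3$.

The operator $H$ preserves the number of down spins. By the Perron--Frobenius theorem, its lowest eigenvalue on configurations with $n$ down spins is simple. We call the corresponding real eigenvector $\Psi$ the \emph{ground state}. The only other ground state of $H$ is obtained by reversing all spins \cite{YF}. For example, when $L=5$ we may take $\Psi_a=1$ if the two sites of $a$ are neighbors and $\Psi_a=2$ otherwise.

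We call the sites $1,\dots,m$ the \emph{window}, and for $\alpha,\beta\subseteq[m]$ we put
$$\rho_L(\alpha,\beta)=\frac{\sum_{\gamma}\Psi_{\alpha\cup\gamma}\Psi_{\beta\cup\gamma}}{\sum_a\Psi_a^2},$$
where $\gamma$ runs over configurations of the sites outside the window. The symmetric matrix $\rho_L$ is the \emph{reduced density matrix}. It determines the expectation of every observable supported in the window, as well as the entanglement of the window with the rest of the ring. Its entries vanish unless $|\alpha|=|\beta|$.

One entry has a product formula. Razumov and Stroganov \cite{RS} conjectured, and Cantini \cite{Ca} proved, an expression for the probability that all spins in the window are down. It can be written
\begin{equation}\label{eq:efp}
\rho_L([m],[m])=\frac{\ASM(m)}{2^{m^2}}\prod_{j=1}^m\ \prod_{|i|<j}\frac{L+2i-1}{L+i}\qquad(m\le n),
\end{equation}
where $\ASM(m)=\prod_{j=0}^{m-1}(3j+1)!/(m+j)!$ counts alternating sign matrices. Nienhuis, Campostrini and Calabrese \cite{NCC} observed in numerical data that \emph{all} entries appear to be rational functions of $L$, with common denominator
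\begin{equation}\label{eq:D}
D_m(L)=2^{m^2}L^m\prod_{1\le k<m/2}(L^2-4k^2)^{m-2k}.
\end{equation}
Taking this form for granted, they fitted the matrices for $m\le6$. To our knowledge it has not been proved in general. Our main result, Theorem \ref{main}, proves it for every $m$ and every odd $L\ge m$.

Our approach resembles Condon's work on lozenge tilings of dented hexagons \cite{Co}. Condon holds the dents fixed, lets one side of the hexagon grow, and computes only up to proportionality. What remains is a ratio whose dependence on that side is carried by explicit linear factors. Here the window takes the place of the dents and $L$ takes the place of the side. We use two descriptions of $\Psi$ without ever finding the constant that relates them or the norm of either. Where Condon lowers the number of dents by condensation, we remove sites from the window by a recursion. The linear factors of \eqref{eq:D} are then read off from determinants whose size does not depend on $L$.

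Several earlier results are close to ours. Kitanine, Maillet and Terras \cite{KMT} wrote the density matrix for general $\Delta$ as a multiple integral; see \cite{DGHK} for finite chains. Kitanine, Maillet, Slavnov and Terras \cite{KMST02,KMST05} saw that the variables decouple on the \emph{infinite} chain at the present value of $\Delta$, and Sato and Shiroishi \cite{SS} used the integrals to compute $\rho_\infty$ for $m\le6$. Our Theorem \ref{roots} is a finite-length form of that decoupling. For finite $L$, Stroganov \cite{St} found the Bethe roots of $\Psi$ and the nearest-neighbor correlations, and further special correlators appear in \cite{BCV}. Romik \cite{Ro} raised a parallel rationality question for connection probabilities in the $O(1)$ loop model, which Akyazi-Zavadski, Berestycki and Chhita \cite{ABC} recently answered for nested arches. Those probabilities are linear in a ground state, whereas ours are quadratic.

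\section{Further Background}\label{background}

We use the following functions throughout:
\begin{gather*}
S(y,z)=1+y+yz,\qquad p(y,z)=(y-z)S(y,z),\qquad x(v)=v(1+v),\\
Tv=-1-\frac1v,\qquad T^2v=-\frac1{1+v},\qquad Jv=-\frac v{1+v}.
\end{gather*}
The map $T$ has order three and sends $0\mapsto\infty\mapsto-1\mapsto0$. The map $J$ is an involution, and $JT=T^2J$. Direct substitution gives $S(v,Tv)=0$ and
\begin{equation}\label{eq:rules}
x(Tv)=\frac{x(v)}{v^3},\quad x(T^2v)=x(Jv)=-\frac{x(v)}{(1+v)^3},\quad p(Ju,Jv)=\frac{p(v,u)}{(1+u)^2(1+v)^2}.
\end{equation}

For a set $a=\{a_1<\dots<a_N\}$ of positive integers, the \emph{Bethe wave function} is the symmetric polynomial
$$\psi_a(y_1,\dots,y_N)=\sum_{\sigma\in\mathfrak S_N}\ \prod_{i<j}\frac{S(y_{\sigma(i)},y_{\sigma(j)})}{y_{\sigma(j)}-y_{\sigma(i)}}\prod_{i}y_{\sigma(i)}^{a_i-1}.$$
Suppose $\beta\subseteq[m]$, and write $\gamma+m$ for the translate of a set $\gamma$ of positive integers. Grouping the permutations by the set $I$ of their first $|\beta|$ values gives
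\begin{equation}\label{eq:split}
\psi_{\beta\cup(\gamma+m)}(y)=\sum_{|I|=|\beta|}\psi_\beta(y_I)\,\psi_\gamma(y_{I^c})\prod_{j\notin I}y_j^m\prod_{i\in I,\ j\notin I}\frac{S(y_i,y_j)}{y_j-y_i}.
\end{equation}

The first description of the ground state will come from the coordinate Bethe ansatz \cite{YY}, which at $\Delta=-1/2$ reads as follows.

\begin{lemma}\label{bethe}
Let $y_1,\dots,y_n$ be distinct nonzero numbers such that, for each $j$,
\begin{equation}\label{eq:bethe}
y_j^L\prod_{l\ne j}S(y_l,y_j)=(-1)^{n-1}\prod_{l\ne j}S(y_j,y_l).
\end{equation}
Then the vector $(\psi_a(y))_{a\subseteq[L],\,|a|=n}$ is zero or an eigenvector of $H$. \qed
\end{lemma}

The second description is due to Razumov, Stroganov and Zinn-Justin \cite{RSZ}. We use their formula in terms of up spins.

\begin{proposition}\label{rsz}
Up to a common factor, the component of $\Psi$ with up spins at $b_1<\dots<b_{n+1}$ is the coefficient of $\prod_ku_k^{b_k-1}$ in
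$$\prod_{1\le k<l\le n+1}(u_l-u_k)(1+u_l+u_ku_l).$$
\qed
\end{proposition}

Finally, regard $L$ as an indeterminate and consider the hypergeometric series
$$F_L(w)={}_2F_1\Bigl(\tfrac{1-L}2,\tfrac{1+L}2;1-L;-w\Bigr)=\sum_{j\ge0}\frac{(\frac{1-L}2)_j(\frac{1+L}2)_j}{(1-L)_j\,j!}(-w)^j .$$
The factors of $(1-L)_j$ that vanish at odd integers cancel against the numerator. So the coefficient of $w^j$ has at most simple poles, and these lie at even integers $L$ with $2\le L\le j$. The hypergeometric equation and Euler's transformation are
\begin{gather}
x(w)F_L''+(1-L+2w)F_L'=\tfrac14(L^2-1)F_L,\label{eq:ode}\\
(1+w)^LF_L(w)={}_2F_1\Bigl(\tfrac{1-L}2,\tfrac{1-3L}2;1-L;-w\Bigr).\label{eq:euler}
\end{gather}

\section{Main Results}

We begin with the Bethe roots. The polynomial $Q$ below is the one found by Stroganov \cite{St}, written in the variable $y$. With $g_v(t)=t(t+1)(t-v)$, define
$$A(v)=\int_0^vg_v(t)^n\,dt,\qquad B(v)=\int_{-1}^vg_v(t)^n\,dt,\qquad C(v)=\int_{-1}^0g_v(t)^n\,dt,$$
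so that $B=A+C$. The substitution $t=-1+(1+v)s$ gives
$$B(v)=(1+v)^L\int_0^1s^n(1-s)^n\bigl(1-(1+v)s\bigr)^n\,ds=\kappa\,(1+v)^LQ(v),$$
where $\kappa\neq0$ and $Q(v)=\prod_{j=1}^n(v-y_j)$. The integral does not vanish at $v=0$ or $v=-1$, so no $y_j$ equals $0$ or $-1$. Put $R(v)=\prod_jp(y_j,v)$.

\begin{proposition}\label{stroganov}
The roots $y_1,\dots,y_n$ of $Q$ are distinct, satisfy \eqref{eq:bethe}, and have $S(y_i,y_j)\ne0$ for all $i,j$. Moreover
\begin{equation}\label{eq:wronskian}
\frac{A'(v)}{A(v)}-\frac{B'(v)}{B(v)}=\frac{L\,R(0)}{x(v)R(v)}.
\end{equation}
\end{proposition}

\begin{proof}
The affine maps $t\mapsto(t-v)/v$, $\ t\mapsto-(t+1)/(1+v)$ and $t\mapsto(t-v)/(1+v)$ carry the roots of $g_v$ to those of $g_{Tv}$, $g_{T^2v}$ and $g_{Jv}$ respectively. Changing variables accordingly,
\begin{equation}\label{eq:affine}
B(Tv)=-\frac{C(v)}{v^{3n+1}},\qquad B(T^2v)=-\frac{A(v)}{(-1-v)^{3n+1}},\qquad A(Jv)=-\frac{A(v)}{(1+v)^{3n+1}}.
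\end{equation}
The first two identities say that
$$C(v)=(-1)^n\kappa\prod_lS(v,y_l),\qquad A(v)=\kappa\,v^L\prod_lS(y_l,v).$$

The polynomial $A'B-AB'=A'C-AC'$ has degree at most $4n$. It is divisible by $v^{2n}$ and by $(1+v)^{2n}$, so it is a constant multiple of $x(v)^{2n}$. Since $AB=(-1)^n\kappa^2x^LR$, the left side of \eqref{eq:wronskian} is a constant multiple of $1/(xR)$. Its residue at $0$ is $L$, and this determines the constant.

The left side of \eqref{eq:wronskian} has only simple poles, so $R$ has only simple roots. Hence the $y_j$ are distinct and no $S(y_i,y_j)$ vanishes. Evaluating $A+C=B$ at $y_j$ and dividing by $\kappa S(y_j,y_j)$ gives \eqref{eq:bethe}.
\end{proof}

Define two linear functionals on the ring $\Z[v,x(v)^{-1}]$:
$$\Lambda^\dn(h)=\sum_{j=1}^nh(y_j),\qquad \Lambda^\up(h)=-\sum_{j=1}^nh(y_j)+\Res_{v=0}\ h(v)\Bigl(\frac{A'}{A}-\frac{B'}{B}\Bigr).$$
Let $\alpha,\beta\subseteq[m]$ have the same size $r$. List the elements of $\beta$ as $s_1<\dots<s_r$ and those of $[m]\setminus\alpha$ as $s_{r+1}>\dots>s_m$. Set
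$$P_{\alpha,\beta}(v_1,\dots,v_m)=\prod_{k<l}p(v_k,v_l)\prod_{k=1}^m\frac{v_k^{s_k-1}}{x(v_k)^{m-1}}\prod_{k=r+1}^m(-1-v_k)^{m-s_k}.$$
This function does not involve $L$. It is an integer combination of products $h_1(v_1)\cdots h_m(v_m)$ in which each $h_k$ has the form $v^i/x(v)^{m-1}$ with $0\le i\le3(m-1)$. Such an $h_k$ has poles only at $0,\infty,-1$, each of order at most $m-1$.

\begin{theorem}\label{roots}
For $m\le L$, the number $L^m\rho_L(\alpha,\beta)$ is obtained from $P_{\alpha,\beta}$ by applying $\Lambda^\dn$ in the variables $v_1,\dots,v_r$ and $\Lambda^\up$ in the variables $v_{r+1},\dots,v_m$.
\end{theorem}

Our main result describes how this quantity depends on the length.

\begin{theorem}\label{main}
Let $m\ge1$ and $\alpha,\beta\subseteq[m]$. There is a polynomial $N_{\alpha,\beta}$ with integer coefficients and of degree at most $\deg D_m$ such that
$$\rho_L(\alpha,\beta)=\frac{N_{\alpha,\beta}(L)}{D_m(L)}\qquad\text{for every odd }L\ge\max(m,3).$$
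In these rational functions, replacing $L$ by $-L$ has the same effect as replacing $\alpha$ and $\beta$ by their complements in $[m]$.
\end{theorem}

The leading coefficient of $D_m$ is $2^{m^2}$, so the theorem has the following immediate consequence.

\begin{corollary}\label{limit}
As $L\to\infty$ through odd values, $2^{m^2}\rho_L$ converges to an integer matrix. If an observable in the window is invariant under reversing all spins, then its expectation is a rational function of $L^2$. \qed
\end{corollary}

We show in Section \ref{special} that the denominator cannot be improved.

\section{Groundwork}\label{groundwork}

This section proves Theorem \ref{roots}. Until the last proof, the $y_j$ are independent variables. For any number of variables we write
$$W(y)=\prod_{i,j}S(y_i,y_j),$$
with the diagonal terms $i=j$ included.

If $\Phi$ is a vector indexed by the $N$-element subsets of $[M]$, we put $\widehat\Phi(y)=\sum_a\Phi_a\psi_a(y)$. For $\alpha\subseteq[m]$, let $\Phi^\alpha$ be the vector on $M-m$ sites with components $\Phi^\alpha_\gamma=\Phi_{\alpha\cup(\gamma+m)}$. When $m=1$ we call the two such vectors $\Phi^\dn$ and $\Phi^\up$. By \eqref{eq:split}, the polynomials $G=\widehat\Phi$, $G^\dn=\widehat{\Phi^\dn}$ and $G^\up=\widehat{\Phi^\up}$ satisfy
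\begin{equation}\label{eq:step}
G(y)=y_1\cdots y_N\,G^\up(y)+\sum_{j=1}^NG^\dn(y\setminus y_j)\prod_{l\ne j}\frac{y_l\,S(y_j,y_l)}{y_l-y_j}.
\end{equation}
Setting $y_N=0$ gives
\begin{equation}\label{eq:down}
G^\dn(y_1,\dots,y_{N-1})=G(y_1,\dots,y_{N-1},0).
\end{equation}
Thus $G$ determines $G^\dn$ and $G^\up$.

\begin{lemma}\label{exists}
There is a vector $\Phi$, indexed by the $n$-element subsets of $[L]$, with $\widehat\Phi=W(y_1,\dots,y_n)$.
\end{lemma}

\begin{proof}
Call a symmetric polynomial $G$ in $N$ variables \emph{$M$-admissible} if it has degree at most $M-1$ in each variable and, when $N\ge2$,
\begin{equation}\label{eq:wheel}
G(w,Tw,y_3,\dots,y_N)=O(w)\qquad\text{as }w\to0.
\end{equation}
The polynomial $W$ has degree $2n$ in each variable and vanishes when $y_2=Ty_1$, so it is $L$-admissible. We show by induction on $M$ that every $M$-admissible $G$ has the form $\widehat\Phi$ for a vector on $M$ sites. This is clear if $N=0$, and if $M=0<N$ then $G=0$.

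Otherwise, define $G^\dn$ by \eqref{eq:down} and $G^\up$ by \eqref{eq:step}. It suffices to show that both are $(M-1)$-admissible. Since $Tw\sim-1/w$, condition \eqref{eq:wheel} forces the coefficient of $y_2^{M-1}$ in $G(0,y_2,\dots)$ to vanish. So $G^\dn$ has degree at most $M-2$, and it inherits \eqref{eq:wheel} from $G$.

The sum in \eqref{eq:step} is symmetric and has at most simple poles on the diagonals, so it is a polynomial. Its degree in each variable is at most $M-1$, and it agrees with $G$ when a variable is zero. Hence $G^\up$ is a polynomial of degree at most $M-2$.

Now put $y_1=w$ and $y_2=Tw$, so that $y_1y_2\to-1$. The term $j=1$ of the sum vanishes. The term $j=2$ is $y_1$ times a bounded quantity. In a term with $j\ge3$, the product over $l$ is bounded and $G^\dn$ is $O(w)$. So $G^\up$ satisfies \eqref{eq:wheel}.
\end{proof}

From now on $\Phi$ denotes the vector of Lemma \ref{exists}. The next lemma removes the sites of the window one at a time.

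\begin{lemma}\label{window}
Let $m\le L$ and $\alpha\subseteq[m]$, with $N=n-|\alpha|\ge0$, and let $t_1>t_2>\cdots$ be the elements of $[m]\setminus\alpha$. Suppose $y_1,\dots,y_N$ are distinct, none is $0$ or $-1$, and no $S(y_i,y_j)$ vanishes. Then
$$\widehat{\Phi^\alpha}(y)=W(y)\prod_j(1+y_j)^m\oint\prod_{k<l}p(v_k,v_l)\prod_k\frac{(-1)^{m-t_k}\,dv_k/(2\pi i)}{v_k^{m-t_k+1}(1+v_k)^{t_k}\prod_jp(y_j,v_k)},$$
where each contour encloses $0,y_1,\dots,y_N$ and no other pole.
\end{lemma}

\begin{proof}
We induct on $m$; the case $m=0$ is Lemma \ref{exists}. With the contours held fixed, the formula stays valid when one of the $y_j$ is moved to $0$.

Suppose site $m+1$ is down. By \eqref{eq:down} we set $y_N=0$. This multiplies $W(y_1,\dots,y_{N-1})$ by $\prod_{j<N}(1+y_j)$ and contributes $1/p(0,v_k)=-1/v_k$ for each $k$. The result is the formula for $m+1$.

Suppose site $m+1$ is up. Equation \eqref{eq:step} is linear, so we may work under the integral sign with the $v_k$ fixed. The part of the integrand that depends on $y$ is
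$$G(y)=\prod_{i\ne j}S(y_i,y_j)\prod_j\varphi(y_j),\qquad \varphi(y)=\frac{S(y,y)(1+y)^m}{\prod_kp(y,v_k)}.$$
Solving \eqref{eq:step} and \eqref{eq:down} for $G^\up$ gives
$$\frac{G^\up(y)}{G(y)\prod_j(1+y_j)}=\prod_j\frac1{p(y_j,0)}-\sum_j\frac{\varphi(0)}{\varphi(y_j)\,x(y_j)}\prod_{l\ne j}\frac1{p(y_l,y_j)}.$$
The right side is the sum of the residues, at $v=0,y_1,\dots,y_N$, of
$$\frac{\varphi(0)\,S(v,v)}{\varphi(v)\,x(v)\prod_jp(y_j,v)}=\frac{\prod_k\bigl(-p(v,v_k)/v_k\bigr)}{v\,(1+v)^{m+1}\prod_jp(y_j,v)}.$$
This is again the formula for $m+1$, with $v$ as the new first variable.
\end{proof}

\begin{corollary}\label{identify}
The vectors $\Phi$ and $(\psi_a(y))_a$, where $y$ lists the roots of $Q$, are both nonzero multiples of $\Psi$.
\end{corollary}

\begin{proof}
Take $m=L$ and $|\alpha|=n$ in Lemma \ref{window}. This expresses $\Phi_\alpha$ as a residue at the origin in $n+1$ variables. Substitute $v_k=Ju_k$, use \eqref{eq:rules}, and put $b_k=L+1-t_k$. The total power of $1+u_k$ is $(L+1)-2-2n=0$, and the signs cancel. So $\Phi_\alpha$ is the coefficient of $\prod_k u_k^{b_k-1}$ in $\prod_{k<l}p(u_l,u_k)$. By Proposition \ref{rsz}, $\Phi$ is a nonzero multiple of the mirror image of $\Psi$. Reflection commutes with $H$ and the eigenvalue of $\Psi$ is simple, so $\Phi$ is a multiple of $\Psi$.

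By Proposition \ref{stroganov}, $\sum_a\Phi_a\psi_a(y)=W(y)\ne0$. Hence $(\psi_a(y))_a$ is nonzero, and it is an eigenvector by Lemma \ref{bethe}. It is not orthogonal to $\Psi$, so it has the same eigenvalue and is a multiple of $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}]
If $r>n$ then both sides are zero, because $P_{\alpha,\beta}$ vanishes when two variables coincide. Assume $r\le n$, and let $y$ list the roots of $Q$. The unknown constants in Corollary \ref{identify} cancel from the ratio $\rho_L$. By \eqref{eq:split},
$$\rho_L(\alpha,\beta)=\frac1{W(y)}\sum_{|I|=r}\psi_\beta(y_I)\,\widehat{\Phi^\alpha}(y_{I^c})\prod_{j\notin I}y_j^m\prod_{i\in I,\ j\notin I}\frac{S(y_i,y_j)}{y_j-y_i}.$$
We insert Lemma \ref{window}, naming its integration variables $v_{r+1},\dots,v_m$, and make three simplifications.

First, $R'(y_i)=-S(y_i,y_i)\prod_{j\ne i}p(y_j,y_i)$. Therefore
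\begin{align*}
\psi_\beta(y_I)\frac{W(y_{I^c})}{W(y)}\prod_{i\in I,\ j\notin I}\frac{S(y_i,y_j)}{y_j-y_i}
&=\psi_\beta(y_I)\prod_{\substack{i,i'\in I\\ i\ne i'}}(y_{i'}-y_i)\prod_{i\in I}\frac{-1}{R'(y_i)}\\
&=\sum\ \prod_{k<l\le r}p(v_k,v_l)\prod_{k\le r}\frac{-v_k^{s_k-1}}{R'(v_k)},
\end{align*}
where the sum is over all orderings $(v_1,\dots,v_r)$ of $y_I$. Second,
$$\prod_{j\notin I}y_j^m(1+y_j)^m=\frac{R(0)^m}{\prod_{k\le r}x(v_k)^m}.$$
Third, for $l>r$,
$$\frac1{\prod_{j\notin I}p(y_j,v_l)}=\frac{\prod_{k\le r}p(v_k,v_l)}{R(v_l)}.$$
This last function has no pole at the roots $y_i$ with $i\in I$, so the contours may enclose every root of $Q$.

Give one factor $R(0)$ to each of the $m$ variables. The summand is then $P_{\alpha,\beta}$ multiplied by
$$\prod_{k\le r}\frac{-R(0)}{x(v_k)R'(v_k)}\ \prod_{k>r}\frac{R(0)\,dv_k}{2\pi i\,x(v_k)R(v_k)}.$$
By \eqref{eq:wronskian}, $R(0)/(xR)$ equals $(A'/A-B'/B)/L$, which has residue $-1/L$ at each root of $Q$. So each factor in the first product is $1/L$, and each integral in the second is $\Lambda^\up/L$. Tuples $(v_1,\dots,v_r)$ with a repeated root contribute zero, so the sum over $I$ and its orderings is $\Lambda^\dn$ in each of $v_1,\dots,v_r$.
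\end{proof}

\section{Proof of Theorem \ref{main}}

We first rewrite $\Lambda^\dn$ and $\Lambda^\up$ so that $L$ becomes an indeterminate. Define power series with coefficients in $\mathbb Q(L)$ by
$$\theta^\pm(w)=\sum_{k\ge0}\theta^\pm_kw^k=w\frac{F_{\pm L}'(w)}{F_{\pm L}(w)}+\frac{1+2w\mp3L}{6(1+w)}.$$
Replacing $L$ by $-L$ interchanges them. Writing $\CT$ for the constant term of a Laurent series in $w$, put
\begin{align*}
\lambda^\dn(h)&=-\CT\bigl[h(w)\,\theta^++h(Tw)\,\theta^++h(T^2w)\,\theta^-\bigr],\\
\lambda^\up(h)&=\phantom{-}\CT\bigl[h(w)\,\theta^-+h(Tw)\,\theta^++h(T^2w)\,\theta^-\bigr].
\end{align*}

\begin{lemma}\label{formal}
Let $h\in\Z[v,x(v)^{-1}]$.
\begin{enumerate}
\item[a.] If $L=2n+1$ and the poles of $h$ at $0,\infty,-1$ have order less than $L$, then $\Lambda^\dn(h)=\lambda^\dn(h)$ and $\Lambda^\up(h)=\lambda^\up(h)$.
\item[b.] Replacing $L$ by $-L$ turns $\lambda^\dn(h)$ into $-\lambda^\up(h\circ J)$, and $\lambda^\up(h)$ into $-\lambda^\dn(h\circ J)$.
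\end{enumerate}
\end{lemma}

\begin{proof}
For a polynomial $E$, write $\omega_E=\dlog E-(n+\frac13)\dlog x$. By \eqref{eq:rules} and \eqref{eq:affine}, the pullbacks of $\omega_B$ under $T$ and $T^2$ are $\omega_C$ and $\omega_A$, and $\omega_A$ is invariant under $J$.

Expanding the defining integrals by the binomial theorem gives
\begin{align*}
A(w)&=\text{const}\cdot w^L\,{}_2F_1(-n,n+1;2n+2;-w)=\text{const}\cdot w^LF_{-L}(w),\\
C(w)&=\text{const}\cdot\sum_{j=0}^n\frac{(-n)_j(-3n-1)_j}{(-2n)_j\,j!}(-w)^j .
\end{align*}
By \eqref{eq:euler}, the last sum agrees with $(1+w)^LF_L(w)$ modulo $w^L$. Also $B\equiv C$ modulo $w^L$. Since $n+\frac13=\frac L2-\frac16$, we obtain
$$\omega_A=\theta^-\,\frac{dw}w,\qquad \omega_B=\bigl(\theta^++O(w^L)\bigr)\frac{dw}w,\qquad\omega_C=\bigl(\theta^++O(w^L)\bigr)\frac{dw}w .$$

The form $h\,\omega_B$ has residue $h(y_j)$ at $y_j$, and its only other poles are $0$, $\infty=T(0)$ and $-1=T^2(0)$. The residue theorem now gives $\Lambda^\dn(h)=\lambda^\dn(h)$. Adding $\Res_0h\,(\omega_A-\omega_B)$ to $-\Lambda^\dn(h)$ gives $\Lambda^\up(h)=\lambda^\up(h)$. This proves (a).

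The form $\theta^-dw/w$ is invariant under $J$ for every odd $L\ge3$. Its coefficients are rational in $L$, so the invariance holds identically in $L$, and therefore holds for $\theta^+dw/w$ too. Residues do not depend on the local coordinate, so $\CT[f(Jw)\theta^\pm]=\CT[f(w)\theta^\pm]$ for any Laurent series $f$. Part (b) follows from $JT=T^2J$ and $JT^2=TJ$.
\end{proof}

Let $U_{\alpha,\beta}(L)\in\mathbb Q(L)$ be the result of applying $\lambda^\dn$ to the first $r$ variables of $P_{\alpha,\beta}$ and $\lambda^\up$ to the others. By Theorem \ref{roots} and Lemma \ref{formal}a,
\begin{equation}\label{eq:rational}
\rho_L(\alpha,\beta)=L^{-m}\,U_{\alpha,\beta}(L)\qquad\text{for odd }L\ge\max(m,3).
\end{equation}
This already proves rationality. To find the denominator we collect the terms of $U_{\alpha,\beta}$ into determinants. For a power series $\theta$ and integers $\mu_1\ge\dots\ge\mu_q\ge0$, write
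$$[\mu;\theta]=\det\bigl(\theta_{\mu_i-i+j}\bigr)_{i,j=1}^q,$$
where $\theta_k=0$ for $k<0$ and an empty determinant is $1$. Call $\mu$ a \emph{$q$-shape} if it has $q$ entries, all at most $m-q$.

\begin{lemma}\label{minors}
$U_{\alpha,\beta}$ is an integer combination of products $[\mu;\theta^+]\,[\nu;\theta^-]$ in which, for some $q$ with $0\le q\le m$, $\mu$ is a $q$-shape and $\nu$ is an $(m-q)$-shape.
\end{lemma}

\begin{proof}
Expand each functional into its three terms. A term of $U_{\alpha,\beta}$ is then given by a choice of $\varepsilon\in\{0,1,2\}^m$ and the substitution $v_k=T^{\varepsilon_k}w_k$. Let $K^+$ consist of the $k$ with $\varepsilon_k=1$ together with the $k\le r$ with $\varepsilon_k=0$, and let $K^-$ consist of the remaining indices. The variable $w_k$ is paired with $\theta^\pm$ when $k\in K^\pm$. Up to sign, the term is the coefficient of $(w_1\cdots w_m)^{m-1}$ in
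$$Z(w)\prod_{k\in K^+}\theta^+(w_k)\prod_{k\in K^-}\theta^-(w_k),\qquad Z=(w_1\cdots w_m)^{m-1}P_{\alpha,\beta}.$$
So $Z$ matters only modulo the ideal $\mathcal I=(w_1^m,\dots,w_m^m)$.

Each factor $p(v_k,v_l)$ has degree two in each variable. It therefore becomes an integer power series after multiplication by $w^2$ for each of its variables that has $\varepsilon=1$. It vanishes when $v_l=v_k$ or $v_l=Tv_k$. Combining this with \eqref{eq:rules}, we find that $Z\in\Z[[w_1,\dots,w_m]]$ is divisible by the product of the following factors:
\begin{itemize}
\item $w_k-w_l$, for each $k<l$ with $\varepsilon_l-\varepsilon_k\equiv0$ or $1\pmod3$;
\item $w_k^{s_k-1}$, for each $k$ with $\varepsilon_k=0$;
\item $w_k^{m-s_k}$, for each $k\le r$ with $\varepsilon_k=1$ and each $k>r$ with $\varepsilon_k=2$.
\end{itemize}

For a set $K$ of indices, let $V(K)$ be the Vandermonde product of the variables $w_k$, $k\in K$. We claim that $Z$ is divisible by $V(K^+)V(K^-)$ modulo $\mathcal I$.

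Each factor of $V(K^+)V(K^-)$ that is missing from the list involves exactly one index $k$ with $\varepsilon_k=0$. For such a $k$, the set of missing partners is
$$E_k=\begin{cases}\{j<k:\varepsilon_j=1\}&\text{if }k\le r,\\ \{j>k:\varepsilon_j=2\}&\text{if }k>r.\end{cases}$$
In both cases $s_j<s_k$ for all $j\in E_k$, and the list contains $V(E_k)\prod_{j\in E_k}w_j^{m-s_j}$. Divide $w_k^{s_k-1}$ by the monic polynomial $\prod_{j\in E_k}(w_k-w_j)$. By Lagrange interpolation the remainder is
$$\sum_{j\in E_k}w_j^{s_k-1}\prod_{i\in E_k\setminus\{j\}}\frac{w_k-w_i}{w_j-w_i}.$$
Multiplying it by $V(E_k)\prod_{j\in E_k}w_j^{m-s_j}$ clears the denominators and gives an element of $\mathcal I$, because $(s_k-1)+(m-s_j)\ge m$. So modulo $\mathcal I$ we may replace $w_k^{s_k-1}$ by a multiple of $\prod_{j\in E_k}(w_k-w_j)$. This changes no other factor on the list, and doing it for each $k$ in turn proves the claim.

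It remains to treat $V(K^+)V(K^-)$ times a monomial, and here the two sets of variables separate. For $q$ variables and exponents $c_i\ge0$, the coefficient of $\prod_iw_i^{m-1}$ in $\prod_{i<j}(w_j-w_i)\prod_iw_i^{c_i}\theta(w_i)$ is $\det(\theta_{m-c_i-j})_{i,j=1}^q$. This vanishes unless the $c_i$ are distinct and less than $m$. In that case, sorting them increasingly and reversing the columns gives $\pm[\mu;\theta]$ for the $q$-shape $\mu_i=m-q-(c_i-i+1)$.
\end{proof}

\begin{lemma}\label{poles}
Let $\mu$ be a $q$-shape. The finite poles of $[\mu;\theta^\pm]$ lie among the points $L=\pm2k$ with $1\le k<m/2$, and the pole at $\pm2k$ has order at most $m-2k$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\theta^+$. Identify a power series modulo $w^m$ with the row of its coefficients, in columns $0,\dots,m-1$. Then $[\mu;\theta^+]$ is, up to sign, a maximal minor of the matrix with rows $\theta^+,w\theta^+,\dots,w^{q-1}\theta^+$. Append a row $w^e$ for each unused column $e$, so that this minor becomes an $m\times m$ determinant.

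Now multiply every row by $F_L$. Since $F_L(0)=1$, the determinant is unchanged. The new rows are $w^eF_L$ and
$$w^i\theta^+F_L=w^{i+1}F_L'+w^i\,\frac{1+2w-3L}{6(1+w)}\,F_L .$$
By Section \ref{background}, the entries in column $j$ have at most simple poles, at even $L$ with $2\le L\le j$. So only the $m-2k$ columns with $j\ge2k$ can be singular at $L=2k$.
\end{proof}

For a prime $\ell$, let $\mathcal O_\ell$ be the ring of quotients $f/g$ with $f,g\in\Z[L]$ and $g\not\equiv0\pmod\ell$. By Gauss's lemma, a polynomial in $\mathbb Q[L]$ that lies in every $\mathcal O_\ell$ has integer coefficients.

\begin{lemma}\label{integral}
$2^{m^2}U_{\alpha,\beta}$ lies in $\mathcal O_\ell$ for every prime $\ell$.
\end{lemma}

\begin{proof}
Write $u=F_L'/F_L=\sum_k u_kw^k$. Equation \eqref{eq:ode} becomes
$$x(w)(u'+u^2)+(1-L+2w)\,u=\tfrac14(L^2-1).$$
Thus $u_0=-(L+1)/4$, and for $k\ge1$
$$(L-k-1)\,u_k=(k+1)u_{k-1}+\sum_{i+j=k-1}u_iu_j+\sum_{i+j=k-2}u_iu_j .$$
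The factor $L-k-1$ is a unit in every $\mathcal O_\ell$. By induction, $4^{k+1}u_k\in\mathcal O_\ell$ for all $k$ and $\ell$.

Let $\ell$ be odd. Apart from the summand $(1+2w)/(6(1+w))=wx'/(6x)$, the series $\theta^\pm$ have coefficients in $\mathcal O_\ell$. That summand contributes $\mp\frac16\sum_{\varepsilon=0}^2\Res_0\,(h\circ T^\varepsilon)\,\dlog x$ to $\lambda^\dn(h)$ and $\lambda^\up(h)$ respectively. The residues of $h\,\dlog x$ at $0,\infty,-1$ add up to zero. So by \eqref{eq:rules}, for $h\in\Z[v,x(v)^{-1}]$,
$$\sum_{\varepsilon=0}^2\Res_0\,(h\circ T^\varepsilon)\,\dlog x=3\Res_0\frac{h(Tw)}{w}+3\Res_0\frac{h(T^2w)}{1+w}\in3\Z .$$
Hence both functionals take values in $\mathcal O_\ell$, and $U_{\alpha,\beta}\in\mathcal O_\ell$.

Let $\ell=2$. We have $2\theta^\pm_0\in\mathcal O_2$, and $4^k\theta^\pm_k\in\mathcal O_2$ for $k\ge1$. Let $\mu$ be a $q$-shape, and let $d$ be the number of $i$ with $\mu_i\ge i$. Then
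$$\sum_i\mu_i\le d(m-q)+(q-d)d=d(m-d).$$
In each term of $[\mu;\theta^\pm]$ the subscripts add up to $\sum_i\mu_i$, and the subscript $0$ can occur only in the last $q-d$ rows. So the determinant is brought into $\mathcal O_2$ by a power of $2$ with exponent at most
$$2d(m-d)+q-d=\binom m2+q-\frac{e(e-1)}2\le\binom m2+q,\qquad e=m-2d .$$
For a product as in Lemma \ref{minors}, the two exponents add up to at most $2\binom m2+q+(m-q)=m^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $|\alpha|\ne|\beta|$, take $N_{\alpha,\beta}=0$. Otherwise put $N_{\alpha,\beta}=D_m(L)\,L^{-m}U_{\alpha,\beta}(L)$, so that the asserted formula is \eqref{eq:rational}. In each product from Lemma \ref{minors}, the first determinant is singular only at positive $L$ and the second only at negative $L$. So $N_{\alpha,\beta}$ is a polynomial by Lemma \ref{poles}. Its coefficients are integers by Lemma \ref{integral}. Its degree is at most that of $D_m$ because $|\rho_L(\alpha,\beta)|\le1$.

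For the last assertion, substitute $v_k\mapsto Jv_k$ in $P_{\alpha,\beta}$. By \eqref{eq:rules}, the factors $p(v_k,v_l)$ are reversed, and the one-variable factors
$$\frac{v^{s-1}}{x(v)^{m-1}}\qquad\text{and}\qquad\frac{v^{s-1}(-1-v)^{m-s}}{x(v)^{m-1}}$$
are interchanged once the powers of $1+v$ released by the $p$'s are absorbed. That is,
$$P_{\alpha,\beta}(Jv_1,\dots,Jv_m)=P_{\beta^c,\alpha^c}(v_m,\dots,v_1).$$
Lemma \ref{formal}b now gives $U_{\alpha,\beta}(-L)=(-1)^mU_{\beta^c,\alpha^c}(L)$. The sign cancels against $(-L)^{-m}$, and the matrix $\rho_L$ is symmetric.
\end{proof}

\section{Some Special Windows}\label{special}

The window with all spins down shows that Theorem \ref{main} is sharp.

\begin{corollary}\label{sharp}
For every $m$, the least common denominator of the entries of $\rho_L$ in $\mathbb Q[L]$ is $D_m(L)$, up to a constant. If $\ASM(m)$ is odd, then the factor $2^{m^2}$ cannot be lowered either.
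\end{corollary}

For two sites we recover Stroganov's nearest-neighbor correlations \cite{St}. We include the computation as a check on the signs in Theorem \ref{roots}.

\begin{corollary}\label{two}
For $m=2$, in the basis $\dn\dn,\ \dn\up,\ \up\dn,\ \up\up$,
$$\rho_L=\frac1{16L^2}\begin{pmatrix}2(L-1)(L-3)&0&0&0\\0&6(L^2-1)&5L^2+3&0\\0&5L^2+3&6(L^2-1)&0\\0&0&0&2(L+1)(L+3)\end{pmatrix}.$$
\end{corollary}

\begin{proof}[Proof of Corollary \ref{sharp}]
The numerators in \eqref{eq:efp} vanish only at odd integers. The factor $L+2k$ occurs in the denominator once for each $j$ with $2|k|<j\le m$. So this one entry has a pole of order exactly $m-2|k|$ at $L=-2k$. Its limit as $L\to\infty$ is $\ASM(m)/2^{m^2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Up to constants, $Q(w)$ agrees with $F_L(w)$ modulo $w^L$, and $Q(-1-w)$ equals $F_{-L}(w)$. The substitution $t\mapsto-t/v$ in $B$ shows that the roots of $Q$ are closed under inversion. Comparing linear coefficients gives
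$$\sum_jy_j=\sum_j\frac1{y_j}=\frac{n+1}2,\qquad\sum_j\frac1{1+y_j}=\frac n2 .$$

For $\alpha=\beta=\{1,2\}$ we have
$$P_{\alpha,\beta}=\frac{v_1-v_2}{v_1(1+v_2)}+\frac{(v_1-v_2)\,v_2}{(1+v_1)(1+v_2)}.$$
Each term sums to $n(n-1)/4$ over pairs of roots, so $\rho_L(\alpha,\beta)=n(n-1)/(2L^2)$.

For $\alpha=\{1\}$ and $\beta=\{2\}$ we have
$$P_{\alpha,\beta}=\frac{v_1-v_2}{1+v_2}+\frac{(v_1-v_2)\,v_1v_2}{(1+v_1)(1+v_2)}.$$
The sum over pairs of roots is $-n(n-1)/4$, and the residue at $v_2=0$ contributes $L\sum_jy_j$. So
$$L^2\rho_L(\alpha,\beta)=\frac{n(n-1)}4+\frac{L(n+1)}2=\frac{5L^2+3}{16}.$$
The remaining entries follow from the symmetry $L\mapsto-L$ and the fact that each site is down with probability $n/L$.
\end{proof}

\section{Final Remarks}

Theorem \ref{main} turns the fitting procedure of \cite{NCC} into a proof whenever enough exact data are available. Since $\deg D_m=\lceil m^2/2\rceil$, an entry is determined by its values at any $\lceil m^2/2\rceil+1$ admissible lengths. Formula \eqref{eq:rational} computes the same rational function with no data at all, from the first $m$ coefficients of $\theta^\pm$. The theorem also shows that the coefficients of the characteristic polynomial of $\rho_L$, and the traces $\operatorname{tr}\rho_L^k$ that define the R\'enyi entropies, are even rational functions of $L$.

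The argument depends on two features of this chain. The pairing of $\Psi$ with an arbitrary Bethe vector is the product $W$, and the Wronskian \eqref{eq:wronskian} gives every Bethe root the same weight $1/L$. We have not treated the twisted chain of even length, although it also has an explicit ground state at $\Delta=-1/2$. Nor do we obtain asymptotics as $m\to\infty$, since the number of determinants in Lemma \ref{minors} grows with $m$.

\end{document}
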